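\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pb}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Nz}{\mathbb N_0}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sR}{\mathsf R}
\newcommand{\sump}{\sideset{}{'}\sum}

\title{Upper Deviations for Branching Processes in Random Environments:\\
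Arbitrary Offspring Tails, Heavy Immigration,\\ and a Transfer Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{Z_n:n\ge0\}$ be a branching process with immigration in an i.i.d.\
random environment. We find the exact asymptotics of $\Pb(Z_n>x_n)$ at
exponentially growing levels $x_n$. The environment satisfies Cram\'er's
condition and may be supercritical, critical or, when immigration is
present, subcritical. Offspring and immigration are subject only to
logarithmic conditions of Kesten--Stigum type. Their tails may be heavy and
irregular.

The answer is a sum of three explicit terms, which correspond to a
favourable environment, one large group of immigrants, and one large
family. It yields a necessary and sufficient moment condition for the
Bahadur--Rao--Petrov asymptotic, the deviation exponent when this condition
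fails, and exact constants and a Gaussian transition window for power
tails. The same method applies to random-slope controlled branching
processes, and settles the question on heavy immigration left open by
Gonz\'alez, Minuesa, del Puerto and Vidyashankar.
\end{abstract}

\section{Introduction}\label{sec:intro}

A branching process in a random environment with immigration (BPREI)
describes a population whose offspring law is resampled in each generation
and which receives individuals from outside. Let $(Q_n,\eta_n)$, $n\ge1$, be
i.i.d.\ marks. Here $Q_n$ is a law on $\Nz$ with mean $M_n\in(0,\infty)$,
and $\eta_n\in\Nz$ is the number of immigrants, which may depend on $Q_n$.
Given the marks, let the variables $\xi_{n,i}$ be independent with laws
$Q_n$. Starting from a fixed $Z_0=z_0\in\Nz$, set
\begin{equation}\label{eq:model}
 Z_n=\sum_{i=1}^{Z_{n-1}}\xi_{n,i}+\eta_n,\qquad n\ge1 .
\end{equation}
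Write $(Q,M,\eta,\xi)$ for a copy of $(Q_1,M_1,\eta_1,\xi_{1,1})$ that is
independent of the process and its marks, and put
\[
 \Pi_n:=M_1\cdots M_n,\qquad \lambda(s):=\E M^s,\qquad
 \Lambda:=\log\lambda,\qquad \mu:=\E\log M .
\]

We study $\Pb(Z_n>x_n)$ for $x_n=\ee^{\rho n+o(n)}$ and
$\rho>\mu^+:=\mu\vee0$. The event can be produced by a long run of
favourable environments, by a very large group of immigrants, or by a very
large family. This raises two questions. Which of these causes is
responsible? And what is the probability, up to a factor $1+o(1)$?

For processes without immigration, logarithmic asymptotics were obtained by
Bansaye and Berestycki \cite{BBe} and by B\"oinghoff and Kersting
\cite{BK}. Sharp asymptotics begin with Kozlov \cite{Ko}, who treated
geometric offspring. Buraczewski and Dyszewski \cite{BD} and Shklyaev
\cite{Sh} covered general offspring laws, the latter also with
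immigration. Gonz\'alez, Minuesa, del Puerto and Vidyashankar \cite{GMPV}
recently weakened the moment assumptions and included controlled processes.
For $\mu\ge0$ the conclusion of these papers takes the form
\begin{equation}\label{eq:BRP}
 \Pb(Z_n>\ee^{\rho n})\sim c\,\Pb(\Pi_n>\ee^{\rho n}),
\end{equation}
and all of them require at least $\E(\xi+\eta)^\alpha<\infty$, where
$\Lambda'(\alpha)=\rho$. They describe the first cause only.

Less is known when this moment is infinite. The closest result is that of
Bansaye and B\"oinghoff \cite{BBo}. For a process without immigration whose
quenched offspring tails obey a uniform polynomial bound, they found the
exponential rate and interpreted it through one large family. Exact
asymptotics for heavy-tailed Galton--Watson processes, where the
environment is constant, are due to Wachtel, Denisov and Korshunov
\cite{WDK}. The stationary law of a subcritical BPREI was studied by Basrak
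and Kevei \cite{BaK} under moment conditions, and by Kevei \cite{Ke} for
regularly varying immigration. The effect of heavy immigration on the
upper-deviation exponent is listed as open in \cite[Section~6]{GMPV}.

Theorem~\ref{thm:main} answers both questions without assuming power
moments or any regularity of the tails. With $U:=\xi/M$, it states that
\begin{equation}\label{eq:intro}
 \Pb(Z_n>x)\simeq\sum_{m=0}^{n-1}\Bigl\{b\,\Pb(\Pi_m>x)+\Pb(\eta\Pi_m>x)
 +\E\bigl[w_{n-1-m}(U);\,\xi\Pi_m>x\bigr]\Bigr\}.
\end{equation}
Here $w_k$ is an explicit truncated form of $\E Z_k$, the constant $b$ is
found by matching moments, and $\simeq$ denotes asymptotic equivalence up
to a change of $x$ by a factor $1+o(1)$. In particular, \eqref{eq:BRP} fails
whenever $\E(\xi+\eta)^\alpha=\infty$. The formula remains valid for laws
under which $n^{-1}\log\Pb(Z_n>\ee^{\rho n})$ has no limit.

The proof in \cite{GMPV} bounds the innovations after an early generation
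by their $\alpha$th moments, which are now infinite. Moreover, for an
irregular tail we do not know beforehand the size of the large jump, its
time, or the order of the probability. We therefore replace one generation
at a time by multiplication with its mean, as in Lindeberg's method, and
measure every error against the right side of \eqref{eq:intro} itself. An
occupation bound shows that the errors made at large population sizes add
up to a small fraction of that quantity. The errors made at bounded sizes
produce the constant $b$.

Several ingredients have precedents. The telescoping sum is a finite-time
form of Goldie's implicit renewal identity \cite{Go}. Damek and
Ko{\l}odziejek \cite{DK} used smooth test functions, and subtracted the
contribution of the additive term, for perpetuities with regularly varying
input. Truncation at $\sqrt z$, with errors summable along a geometric
sequence, appears in \cite[Lemma~3.22]{GMPV} in the study of harmonic
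moments. The absorption step in Lemma~\ref{lem:occ} is in the spirit of
Khas'minskii's lemma \cite{Kh}.

Section~\ref{sec:results} contains the statements.
Section~\ref{sec:one} expands a single generation,
Section~\ref{sec:transfer} sums the errors, and Section~\ref{sec:proofs}
completes the proofs. Examples and the limits of the method are discussed in
Section~\ref{sec:examples}. The random-walk estimates are proved in
Appendix~\ref{app:walk}.

\section{Main results}\label{sec:results}

\subsection{Branching processes with immigration}

\paragraph{Standing hypotheses.}
Fix $p>0$ and assume the following.
\begin{enumerate}
\item[(E)] The law of $\log M$ is nonlattice, $\E|\log M|<\infty$, the
function $\lambda$ is finite in a neighbourhood of $p$, and $\lambda(p)>1$.
\item[(L)] $\E[(1+M^p)(U\log^+U+\log^+\eta)]<\infty$.
\item[(N)] Either $\Pb(\eta>0)>0$, or $z_0>0$ and $\mu\ge0$.
\end{enumerate}
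Condition (L) is the usual logarithmic condition for a finite, nontrivial
limit of $Z_n/\Pi_n$, imposed under each tilt of the environment by $M^s$,
$0\le s\le p$. Let $\kappa$ be the largest root of $\lambda=1$ in $[0,p)$.
If $\mu\ge0$, then $\kappa=0$ and $\lambda(p)>1$ is automatic. For
$\mu<\rho<\Lambda'(p)$, let $s(\rho)$ solve $\Lambda'(s)=\rho$. For
$\Lambda'(p)\le\rho\le\infty$, put $s(\rho):=p$. The moment order attached
to the level $\rho$ is
\[
 \alpha:=s(\rho)\vee\kappa .
\]
We call the input \emph{light} if $\E(\xi+\eta)^\alpha<\infty$ and
\emph{heavy} otherwise.

\paragraph{The three terms.}
Put $\eta_0:=z_0$, $\Pi_{i,k}:=M_{i+1}\cdots M_k$, and
\begin{equation}\label{eq:w}
 w_k(u):=\sum_{i=0}^k\E\bigl[(\eta_i\Pi_{i,k})\wedge u\bigr],\qquad u\ge0 .
\end{equation}
Thus $w_k(u)\uparrow\E Z_k$ as $u\to\infty$. Throughout, $\sum'$ denotes
summation over $k,m\ge0$ with $k+m=n-1$. Define
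\begin{gather*}
 \sR_n(x):=\sump\Pb(\Pi_m>x),\qquad \sI_n(x):=\sump\Pb(\eta\Pi_m>x),\\
 \sJ_n(x):=\sump\E[w_k(U);\,\xi\Pi_m>x],\qquad
 j_k:=\E[w_k(U)\xi^\alpha].
\end{gather*}
When $\alpha<1$, large families play no role, and we set $\sJ_n:=0$ and
$j_k:=0$ instead. We write $\Pb(Z_n>x_n)\simeq\sA_n$ if there is a sequence
$\varepsilon_n\to0$ such that, for all large $n$,
\[
 (1-\varepsilon_n)\,\sA_n\bigl((1+\varepsilon_n)x_n\bigr)\le\Pb(Z_n>x_n)
 \le(1+\varepsilon_n)\,\sA_n\bigl((1-\varepsilon_n)x_n\bigr).
\]
The tolerance in the argument allows for large atoms of $\xi$ or $\eta$.

\begin{theorem}[Upper deviations for arbitrary offspring and immigration tails]
\label{thm:main}
Assume \textup{(E)}, \textup{(L)} and \textup{(N)}, and let
$n^{-1}\log x_n\to\rho\in(\mu^+,\Lambda'(p))$. If the input is light, the
limits
\begin{equation}\label{eq:g}
 g:=\lim_{n\to\infty}\frac{\E Z_n^\alpha}{\sum'\lambda(\alpha)^m}\in(0,\infty),
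 \qquad
 g_0:=\lim_{n\to\infty}
 \frac{\sum'\lambda(\alpha)^m(\E\eta^\alpha+j_k)}{\sum'\lambda(\alpha)^m}
 \in[0,\infty)
\end{equation}
exist, and we put $b:=g-g_0$. If the input is heavy, we put $b:=0$. In both
cases
\begin{equation}\label{eq:main}
 \Pb(Z_n>x_n)\simeq\sA_n:=b\,\sR_n+\sI_n+\sJ_n ,
\end{equation}
and $\Pb(Z_n>x_n)\asymp(\sR_n+\sI_n+\sJ_n)(x_n)$. For heavy input,
$\sR_n(x_n)=o(\Pb(Z_n>x_n))$. If $\mu\ge0$ and $\alpha<1$, then
$\Pb(Z_n>x_n)\sim\sA_n(x_n)$.
\end{theorem}

\subsection{Random-slope controls}

Let $(M_n,\Psi_n^\circ,\eta_n)$ be i.i.d., where $M_n>0$, $\eta_n\in\Nz$,
and $\Psi_n^\circ:\Nz\to\Nz$ is a random map with $\Psi^\circ_n(0)=0$.
Consider
\begin{equation}\label{eq:map}
 Z_n=\Psi^\circ_n(Z_{n-1})+\eta_n,\qquad Z_0=z_0 .
\end{equation}
The random-slope controlled process of \cite{GMPV} selects
$A_nC_n(z)+B_n$ progenitors from a population of size $z$. It has the form
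\eqref{eq:map}: $\eta_n$ counts the offspring of the $B_n$ added
progenitors, and $\Psi_n^\circ(z)$ counts the remaining offspring. For this
model we read $\xi$, $\sJ_n$ and $j_k$ as zero.

\begin{theorem}[Controlled processes with arbitrary immigration tails]
\label{thm:map}
Assume \textup{(E)}, $\mu\ge0$, $\E[(1+M^p)\log^+\eta]<\infty$, and
\begin{equation}\label{eq:innov}
 \E|\Psi^\circ(z)-Mz|^p\le Cz^{p'},\qquad z\ge1,
\end{equation}
for some $p'\in[0,p)$. Assume also that $\Pb(\sup_nZ_n\ge K)>0$ for every
$K$. If $n^{-1}\log x_n\to\rho\in(\mu,\Lambda'(p))$, then the conclusions of
Theorem~\ref{thm:main} hold, and, whatever the value of $\alpha$,
\[
 \Pb(Z_n>x_n)\sim\sum_{m=0}^{n-1}\bigl\{b\,\Pb(\Pi_m>x_n)
 +\Pb(\eta\Pi_m>x_n)\bigr\}.
\]
\end{theorem}

Individual-sum controls give a BPREI \cite[Section~4.4]{GMPV}, so for them
Theorem~\ref{thm:main} covers heavy offspring tails as well.

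\subsection{The moment criterion, exponents, and regular variation}

The next three results hold under the assumptions on the process made in
either theorem.

\begin{corollary}[Necessary and sufficient moment condition]\label{cor:nsc}
Let $\mu^+<\rho<\Lambda'(p)$ and $x_n=\ee^{\rho n+y}$, with $y$ fixed.
Suppose $\lambda(\alpha)>1$, as is always the case when $\mu\ge0$. Then
\[
 \lim_{n\to\infty}\frac{\Pb(Z_n>x_n)}{\Pb(\Pi_n>x_n)}=
 \begin{cases}
 g/(\lambda(\alpha)-1),&\E(\xi+\eta)^\alpha<\infty,\\
 \infty,&\E(\xi+\eta)^\alpha=\infty .
 \end{cases}
\]
\end{corollary}

\begin{corollary}[The upper-deviation exponent]\label{cor:exp}
Let $\mu^+<\rho<\Lambda'(p)$, and suppose that
$-\log\Pb(\xi+\eta>y)/\log y\to\beta\in[0,\infty]$ as $y\to\infty$. Then
\[
 -\lim_{n\to\infty}\frac1n\log\Pb(Z_n>\ee^{\rho n})
 =(\alpha\wedge\beta)\rho-\Lambda(\alpha\wedge\beta)^+ .
\]
\end{corollary}

For $\eta\equiv0$ this is the rate found in \cite{BBo}, here without a
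uniform bound on the quenched tails.

\begin{corollary}[Regularly varying tails]\label{cor:rv}
Let $Y\ge1$ be independent of the marks, with tail regularly varying of
index $-\beta$, where $\kappa<\beta<p$ and $\beta\ne1$. Suppose that
\[
 \frac{\Pb(\eta>y)}{\Pb(Y>y)}\to c_\eta,\qquad
 \frac{\Pb(\xi>y)}{\Pb(Y>y)}\to c_\xi,\qquad 0<c_\eta+c_\xi<\infty .
\]
Let $n^{-1}\log x_n\to\rho\in[\Lambda'(\beta),\infty]$. If
$\rho=\Lambda'(\beta)$, assume $\E Y^\beta=\infty$. Then
\[
 \Pb(Z_n>x_n)\sim C_\beta\,\Pb(Y\Pi_n>x_n),\qquad
 C_\beta:=\sum_{k\ge0}\frac{c_\eta+c_\xi\E Z_k}{\lambda(\beta)^{k+1}} .
\]
When $\beta<1$, necessarily $c_\xi=0$, and $c_\xi\E Z_k$ is read as zero.
\end{corollary}

\section{The one-generation expansion}\label{sec:one}

If $\alpha<1$ in Theorem~\ref{thm:main}, the hypotheses remain true with
$p\wedge1$ in place of $p$. It therefore suffices to treat two cases.
\begin{itemize}
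\item The \emph{branching case}: a BPREI with $p>1$ and $\alpha\ge1$.
\item The \emph{map case}: a BPREI with $p\le1$, or the process of
Theorem~\ref{thm:map}.
\end{itemize}
Let $\Psi(z)=\Psi^\circ(z)+\eta$ be a generic one-generation map. For a
BPREI, $\Psi^\circ(z)=\xi_1+\dots+\xi_z$. Define
\begin{gather*}
 Pf(z):=\E f(\Psi(z)),\qquad Tf(y):=\E f(My),\qquad
 \cJ f(y):=\E[(y\wedge U)f(\xi)],\\
 \cL f(z):=Pf(z)-Tf(z)-\E f(\eta)-\cJ f(z).
\end{gather*}
In the map case we set $\cJ:=0$ and omit every term in which a test function
is evaluated at $\xi$. Note that $\cL f(0)=0$ if $f(0)=0$.

Let $\cC_r$ be the class of nondecreasing functions $F$ on $[0,\infty)$ with
$F(0)=0$ and $F(vy)\le v^rF(y)$ for $v\ge1$. Write $f\prec F$ if $|f|\le F$
and $|f(y')-f(y)|\le\int_y^{y'}F(t)t^{-1}\dd t$ for $0<y<y'$. If
$f\prec F\in\cC_r$, then
\begin{equation}\label{eq:lip}
 |f(y')-f(y)|\le4F(y')\frac{y'-y}{y'},\qquad 0\le y<y' .
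\end{equation}
We only use functions $F$ for which the expectations below are finite.

For $z\ge1$, put $\Delta_z:=|\Psi^\circ(z)-Mz|$ and
\[
\begin{aligned}
 M^{(z)}&:=M,&\varepsilon_z&:=\Bigl(1\wedge\frac\eta{Mz}\Bigr)+z^{-1/4}
   +\E[U;U>\sqrt z\mid Q]&&\text{(branching case)},\\
 M^{(z)}&:=M+\frac{\Delta_z}z,&\varepsilon_z&:=1\wedge\frac{\eta+\Delta_z}{Mz}
   &&\text{(map case)}.
\end{aligned}
\]

\begin{lemma}[Separation of large summands]\label{lem:sep}
For $r,\gamma>0$ there is $C_{r,\gamma}$ such that, for all
$f\prec F\in\cC_r$ and $z\ge1$,
\begin{multline*}
 \bigl|Pf(z)-Tf(z)-\E[f(\eta);\eta>Mz]-z\E[f(\xi);U>z]\bigr|\\
 \le\gamma\{\E F(\eta)+\cJ F(z)\}+C_{r,\gamma}\E[F(zM^{(z)})\varepsilon_z].
\end{multline*}
\end{lemma}

\begin{proof}
Let $\ell>1$; it will be chosen large in terms of $r$ and $\gamma$.

In the map case we argue pathwise. If $\eta\le Mz$, then \eqref{eq:lip}
gives $|f(\Psi(z))-f(Mz)|\le4F(2zM^{(z)})\varepsilon_z$. Otherwise
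$\varepsilon_z=1$. If $Mz<\eta\le\ell zM^{(z)}$, each of $f(\Psi(z))$,
$f(Mz)$ and $f(\eta)$ is at most $(1+\ell)^rF(zM^{(z)})$ in absolute value.
If $\eta>\ell zM^{(z)}$, then $|f(\Psi(z))-f(\eta)|\le4F(2\eta)/\ell$ and
$|f(Mz)|\le F(zM^{(z)})$. Taking expectations proves the claim.

In the branching case, condition on $(Q,\eta)$ and rescale the arguments of
$f$ and $F$ by $Mz$. The summands become the constant
$V_0=v_0:=\eta/(Mz)$ and the i.i.d.\ variables $V_i:=\xi_i/(Mz)$,
$1\le i\le z$. Put $\nu(\mathrm dv):=z\Pb(V_1\in\mathrm dv)$. Then
$\int v\dd\nu=1$, so $\nu[v,\infty)\le1/v$. Call a summand large if it
exceeds one, and let $S$ be the sum of the other summands. Fix an integer
$j\ge r+1$. We use the following consequence of Rosenthal's inequality: if
$W$ is a sum of independent $[0,1]$-valued variables and $\E W\le2$, then
\begin{equation}\label{eq:ros}
 \E W^j\le C\,\E W,\qquad \E|W-\E W|^j\le C\operatorname{Var}W .
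\end{equation}

Splitting each $V_i$, $i\ge1$, at the level $z^{-1/2}$ gives
\[
 \E|S-1|\le(1\wedge v_0)+z^{-1/4}+2\E[U;U>\sqrt z],\qquad
 \operatorname{Var}S\le z^{-1/2}+\E[U;U>\sqrt z].
\]
By \eqref{eq:lip} and \eqref{eq:ros},
\[
 \E|f(S)-f(1)|\le CF(1)\,\E\bigl[|S-1|+|S-1|^j\bigr]\le CF(1)\varepsilon_z .
\]

It remains to bound
$\Theta:=f(\sum_iV_i)-f(S)-\sum_{V_i>1}f(V_i)$, which vanishes if no summand
is large. Otherwise, let $V_*$ be a largest summand and $W$ the sum of all
the others. Then
\begin{equation}\label{eq:Theta}
 |\Theta|\le F(S)+\sum_{i\ne*,\,V_i>1}F(V_i)
 +CF(V_*)\{W/V_*+(W/V_*)^j\}.
\end{equation}
On $\{V_i>1\}$, the sum $S$ is a function of the remaining summands. Hence
the first term contributes at most
$CF(1)\{\one_{\{v_0>1\}}+\nu(1,\infty)\}\le CF(1)\varepsilon_z$.
Summing over pairs of large summands bounds the expectation of the second
term by
\[
 \int_{v>1}\frac{F(v)}v\dd\nu+\one_{\{v_0>1\}}\int_{v>1}F(v\wedge v_0)\dd\nu .
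\]
For the third term, condition on the value $v>1$ of a given summand. If it
is the largest, the other summands may be truncated at $v$. After division
by $v$, the random ones lie in $[0,1]$ and have total mean at most $1/v$.
By \eqref{eq:ros}, the third term contributes at most a constant times
\[
 \int_{v>1}\frac{F(v)}v\dd\nu+\one_{\{v_0>1\}}
 \Bigl\{\frac{F(v_0)}{v_0}+\int_{v\ge v_0}\frac{v_0}vF(v)\dd\nu\Bigr\}.
\]
For $v_0>1$, splitting at $v=\ell$ and at $v=\ell v_0$, respectively, gives
\[
 \int_{v>1}F(v\wedge v_0)\dd\nu\le\ell^rF(1)+\frac{F(v_0)}\ell,\qquad
 \int_{v\ge v_0}\frac{v_0}vF(v)\dd\nu
 \le\ell^r\frac{F(v_0)}{v_0}+\frac1\ell\int_{v>1}F\dd\nu .
\]
Finally, $F(v)/v\le\ell^{-r-1}F(v)+\ell^{r(r+1)}F(1)$ for $v>1$. Altogether,
\[
 \E|\Theta|\le\frac C\ell\Bigl\{F(v_0)+\int_{v>1}F\dd\nu\Bigr\}
 +C_\ell F(1)\varepsilon_z ,
\]
where $C$ depends only on $r$. Undo the scaling and average over the mark.
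\end{proof}

\begin{lemma}[Summable one-generation errors]\label{lem:one}
Fix $\sigma\in(0,1]$. There is a nonincreasing function $e>0$ on
$(0,\infty)$, constant on $(0,1]$, with $ye(y)$ nondecreasing and
$\sum_{j\ge0}e(2^j)<\infty$, such that the following hold for $\gamma>0$ and
$z\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\prec F\in\cC_r$, then
$|\cL f(z)|\le\gamma\{\E F(\eta)+\cJ F(z)\}+C_{r,\gamma}\E F(zM^{(z)})$.
\item If $f\prec F\in\cC_p$ and $y^{-\sigma}F(y)$ is nondecreasing on
$(0,N]$, where $N\ge1$, then
\begin{equation}\label{eq:one}
 |\cL f(z)|\le\gamma\{\E F(\eta)+\cJ F(z)\}+C_\gamma e(z\wedge N)F(z).
\end{equation}
In the branching case we also have, for real $y\ge1$ and every $G\in\cC_1$
with $G\le F$,
\begin{equation}\label{eq:absorb}
 \E[UF(\xi);U\le y]\le e(y\wedge N)F(y),\qquad
 \cJ G(y)\le2e(y\wedge N)F(y).
\end{equation}
\end{enumerate}
\end{lemma}

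\begin{proof}
Call a function of $z\ge1$ summable if it has a finite nonincreasing
majorant whose values at $z=2^j$ have a finite sum. For $c>0$, the functions
\begin{equation}\label{eq:list}
 z^{-c},\quad \E[(1+M^p)U;U>\sqrt z],\quad \E[1+M^p;\eta>\sqrt z],\quad
 \E\Bigl[(1+M^p)\Bigl(1\wedge\frac{1+\eta}{Mz^c}\Bigr)\Bigr]
\end{equation}
are summable, by the logarithmic moment assumptions and
$\E\log^-M<\infty$. (The second is not needed for Theorem~\ref{thm:map}.)

We claim that $\E[(1+(M^{(z)})^p)\varepsilon_z]$ is summable. In the
branching case this follows from \eqref{eq:list}. In the map case put
$D:=\Delta_z/z$. It suffices to treat
\[
 \E[(1+M^p)(1\wedge(D/M))]+\E[D^p;D>M].
\]
For a BPREI with $p\le1$, this is at most $2\E[(1+M^p)D/M]$, and truncation
gives $\E[D/M\mid Q]\le z^{-1/4}+2\E[U;U>\sqrt z\mid Q]$. Under
\eqref{eq:innov}, we have $\E D^p\le Cz^{p'-p}$. With $c=(p-p')/(2p)$, the
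event $\{D>z^{-c}\}$ contributes a negative power of $z$, by the Markov and
H\"older inequalities. Its complement is covered by \eqref{eq:list}. This
proves the claim.

Let $e_0$ be a summable nonincreasing majorant of the sum of this function,
the two middle functions in \eqref{eq:list}, and
$(1+\lambda(p))z^{-\sigma/2}$. Then
$e(y):=y^{-1}\int_0^ye_0(t\vee1)\dd t$ has the stated properties and
dominates $e_0$.

The quantity in Lemma~\ref{lem:sep} differs from $\cL f(z)$ by at most
$\E[F(\eta);\eta\le Mz]+\E[UF(\xi);U\le z]$. Each of these terms is at most
$\E F(Mz)$, which proves (i). For (ii), put $z':=z\wedge N$. Then
$F(\sqrt{z'})\le z'^{-\sigma/2}F(z)$, and $F(vy)\le(1+v^p)F(y)$ for all $v$.
Splitting at $\eta=\sqrt{z'}$ and at $U=\sqrt{z'}$ bounds each of the two
terms by $e(z')F(z)$, also for real $z\ge1$. This gives \eqref{eq:one} and
the first part of \eqref{eq:absorb}. The second part follows from
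$y\E[G(\xi);U>y]\le\E[UG(My);U>y]\le e(y)G(y)$.
\end{proof}

\section{Occupation bounds and the transfer principle}\label{sec:transfer}

In this section $x=x_n$ and $n^{-1}\log x\to\rho\in(\mu^+,\infty]$. All
statements refer to sufficiently large $n$. Constants $C$ do not depend on
$n$, $m$, or the cutoffs $K$ and $L$, unless a subscript says so.

\subsection{Test functions and environmental weights}

We use two pairs $(H_0,F_0)$. The \emph{tail pair} is
\[
 H_0(y)=\chi(y/x),\qquad F_0(y)=1\wedge(y/x)^p ,
\]
where $\chi$ is a fixed nondecreasing Lipschitz function, equal to zero on
$[0,1/2]$ and to one on $[2,\infty)$. The \emph{moment pair} is
$H_0(y)=F_0(y)=y^\alpha$. It is used only for light input and
$\rho<\Lambda'(p)$, and it will identify the constant $b$. For either pair
put $H_m:=T^mH_0$ and $F_m:=T^mF_0$. Then $F_m\in\cC_p$ and $H_m\prec CF_m$.
Errors will be measured against
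\[
 \sB_n:=\sump\bigl\{F_m(1)+\E F_m(\eta)+\E[w_k(U)F_m(\xi)]\bigr\}.
\]
In the branching case put $a_k(u):=\E[Z_k\wedge u]$. Conditional Jensen and
subadditivity give $a_k\le w_k$. Hence
\begin{equation}\label{eq:JB}
 \sump\E\cJ F_m(Z_k)=\sump\E[a_k(U)F_m(\xi)]\le\sB_n .
\end{equation}

Fix $\rho_0\in(\mu^+,\rho\wedge\Lambda'(p))$ and $\delta\in(0,\rho-\rho_0)$,
and put
\[
 N:=\ee^{\delta n},\qquad \sigma:=1\wedge(s(\rho_0)/3),\qquad
 \lambda_*:=\min_{0\le s\le p}\lambda(s).
\]
Since $\rho_0>\mu^+$, we can choose
$\lambda_1\in(\lambda_*,\lambda(s(\rho_0)))$. In the branching case with
$\lambda(1)\ge1$ we also require $\lambda_1<\lambda(1)$. This is possible
because $\lambda_*<1$ if $\mu<0$, while $\lambda_*=1<\lambda(1)$ if
$\mu\ge0$.

Call a family $(\Phi_m)_{0\le m\le n}\subset\cC_p$ \emph{admissible} if
$T\Phi_m\le\Phi_{m+1}$ everywhere and, on $(0,N]$,
\begin{equation}\label{eq:adm}
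 y^{-\sigma}\Phi_m(y)\ \text{is nondecreasing},\qquad
 \Phi_{m+1}\ge\lambda_1\Phi_m .
\end{equation}
Such a family satisfies $\Phi_m\le C\Phi_{m+1}$ everywhere, since
$\Pb(M\ge1)>0$. For either pair, $(F_m)$ is admissible, even with $2\sigma$
in place of $\sigma$ and a constant larger than $\lambda_1$. This is clear
for the moment pair. For the tail pair it follows from
Lemma~\ref{lem:walk}(ii), because $\log(x/y)\ge\rho_0n$ for $y\le N$.

\begin{lemma}[Environmental weights]\label{lem:weights}
Put $\pi_{n,k}:=F_{n-1-k}(1)/\sum'F_m(1)$. If $\lambda(\alpha)>1$, then
$\pi_{n,k}\to(1-1/\lambda(\alpha))\lambda(\alpha)^{-k}$, with a geometric
bound that is uniform in $n$. If $\lambda(\alpha)=1$, then
$\max_k\pi_{n,k}\to0$.

Moreover, there are sets $\mathcal W_n$ with
$\sum_{k\in\mathcal W_n}\pi_{n,k}\to1$ such that, uniformly for
$k\in\mathcal W_n$ and $m=n-1-k$, and locally uniformly for $y\ge0$,
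\begin{equation}\label{eq:power}
 \frac{F_m(y)}{F_m(1)}\to y^\alpha,\qquad
 \frac{H_m(y)}{F_m(1)}\to c_*y^\alpha .
\end{equation}
Here $c_*>0$ if $\alpha<p$. For the tail pair we also have
$\Pb(y\Pi_m>x)/F_m(1)\to(1-\alpha/p)y^\alpha$ in the same sense.
\end{lemma}

\begin{proof}
Only the tail pair needs an argument. By Lemma~\ref{lem:walk}(ii),
\[
 F_{m+1}(1)/F_m(1)=\lambda\bigl(s(m^{-1}\log x)\bigr)+o(1)
\]
uniformly for $m\le n$. If $\lambda(\alpha)>1$, these ratios are at least
$\lambda(\alpha)-o(1)$, and they tend to $\lambda(\alpha)$ when $m\sim n$.
Take $\mathcal W_n=\{k\le\sqrt n\}$.

If $\lambda(\alpha)=1$, then $\alpha=\kappa>0$, and
$m_n:=\log x/\Lambda'(\kappa)$ satisfies $cn\le m_n\le n+o(n)$. For each
$\varepsilon>0$, the ratios are bounded below by a constant greater than one
when $m\le(1-\varepsilon)m_n$, and above by a constant less than one when
$m\ge(1+\varepsilon)m_n$. They tend to one when $m\sim m_n$. So the weights
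concentrate on a range $m\sim m_n$, and their maximum tends to zero.

In both cases $s(m^{-1}\log x)\to\alpha$ on the selected range. The limits
now follow from Lemma~\ref{lem:walk}(ii), monotonicity in $y$, and the
identity $H_m(y)=\int\Pb(y\Pi_m>vx)\dd\chi(v)$.
\end{proof}

For a sequence $(c_k)$ write
\[
 \langle c_k\rangle:=
 \begin{cases}
 (1-1/\lambda(\alpha))\sum_{k\ge0}\lambda(\alpha)^{-k}c_k,&\lambda(\alpha)>1,\\
 \lim_kc_k,&\lambda(\alpha)=1 .
 \end{cases}
\]
Suppose that $c_k=O(k+1)$ in the first case, or that $c_k$ converges in the
second. Then $\sum_k\pi_{n,k}c_k\to\langle c_k\rangle$, and the indices
outside $\mathcal W_n$ contribute $o(1)$.

This applies to $\Pb(Z_k=z)$, $a_k(u)$ and $w_k(u)$. Indeed,
$w_k(u)\le(k+1)u$. If $\lambda(\alpha)=1$, we have a BPREI with $\mu<0$, and
$\lambda(r)<1$ for some $r\in(0,1)$. The process started from zero increases
stochastically, and the descendants of the initial population die out. Also
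\[
 \sum_m\E[(\eta\Pi_m)\wedge u]
 \le\sum_m\E\bigl[u\wedge(u^{1-r}\eta^r\lambda(r)^m)\bigr]<\infty
\]
by (L). So all three sequences converge.

\subsection{The occupation estimate}

For $K\ge1$ put
\[
 q_K(y):=e(y\wedge N)\Bigl(1\wedge\frac yK\Bigr),\qquad
 \omega_K:=(n+1)e(N)+\sum_{j\in\mathbb Z}e(2^j)\Bigl(1\wedge\frac{2^{j+1}}K\Bigr).
\]
Since $e(2^j)$, $j\ge0$, is monotone and summable, $ne(N)\to0$. Therefore
\begin{equation}\label{eq:omega}
 \lim_{K\to\infty}\limsup_{n\to\infty}\omega_K=0 .
\end{equation}

\begin{lemma}[Occupation of large states]\label{lem:occ}
Let $(\Phi_m)$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V_m:=\sum_{i=0}^mT^i(q_K\Phi_{m-i})\prec C\omega_K\Phi_m$ for
$0\le m\le n$.
\item Suppose also that $\sum'\{\Phi_m(1)+\E\Phi_m(\eta)\}\le C\sB_n$, and
that $\cJ\Phi_m(z)\le\cJ F_m(z)+2e(z\wedge N)\Phi_m(z)$ for $z\ge1$. Then
\[
 \sump\E[(q_K\Phi_m)(Z_k)]\le C\omega_K\sB_n .
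\]
\end{enumerate}
In particular, both parts apply to $\Phi_m=F_m$.
\end{lemma}

\begin{proof}
Put $I_j:=[2^j,2^{j+1})\cap(0,N]$. By Markov's inequality,
$\Pb(\Pi_i\ge1/2)\le2^p\lambda_*^i$. For $y\in I_j$, \eqref{eq:adm} gives
\[
 \sum_{i=0}^mT^i(\one_{I_j}\Phi_{m-i})(y)
 \le\sum_{i=0}^m\Pb(\Pi_i\ge\tfrac12)\,\Phi_{m-i}(2y)
 \le4^p\sum_{i\ge0}\Bigl(\frac{\lambda_*}{\lambda_1}\Bigr)^i\Phi_m(y).
\]
The sequence $\Phi_{m-i}(y\Pi_i)$, $0\le i\le m$, is a supermartingale.
Stopping it when $y\Pi_i$ first enters $I_j$ extends the bound $C\Phi_m(y)$
to every $y>0$. Since
\[
 q_K\le e(N)+\sum_je(2^j)(1\wedge(2^{j+1}/K))\one_{I_j},
\]
we obtain $V_m\le C\omega_K\Phi_m$. Next, $\log(q_K\Phi_m)$ is a
$(p+1)$-Lipschitz function of $\log y$, so
$q_K\Phi_m\prec(p+1)q_K\Phi_m$. The relation $\prec$ is preserved by $T$ and
by sums. Thus $V_m\prec(p+1)V_m$, which proves (i).

With $V_{-1}:=0$ we have
$q_K\Phi_m=V_m-PV_{m-1}+(P-T)V_{m-1}$ on $\Nz$. Evaluate this at $Z_k$, take
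expectations, and sum over $k+m=n-1$. The first two terms telescope to
$V_{n-1}(z_0)$. To the last term apply \eqref{eq:one} with $\gamma=1$ and
$V_{m-1}\prec C\omega_K\Phi_m$. The hypotheses of (ii) and \eqref{eq:JB} give
\begin{equation}\label{eq:boot}
 \sump\E[(q_K\Phi_m)(Z_k)]\le C\omega_K(\sB_n+\mathcal E_n),\qquad
 \mathcal E_n:=\sump\E[e(Z_k\wedge N)\Phi_m(Z_k);Z_k\ge1].
\end{equation}
The quantity $\mathcal E_n$ is finite for the families we use, which are
bounded or, in the light case, of order $1+y^\alpha$. It exceeds the left
side of \eqref{eq:boot} by at most $e(1)K^p\sum'\Phi_m(1)$. By
\eqref{eq:omega}, there is a fixed $K_0$ with $C\omega_{K_0}\le1/2$ for
large $n$. Taking $K=K_0$ shows that $\mathcal E_n\le C\sB_n$. Substitute
this in \eqref{eq:boot} for general $K$.
\end{proof}

\subsection{Replacement of the truncated means}

The expansion produces $a_k$, which depends on the unknown law of $Z_k$. The
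next result replaces it by the explicit function $w_k$.

\begin{proposition}[Truncated means]\label{prop:trunc}
In the branching case, for either pair,
\[
 \lim_{L\to\infty}\limsup_{n\to\infty}\frac{X_L}{\sB_n}=0,\qquad
 X_L:=\sump\E[(w_k-a_k)(U)F_m(\xi);U>L].
\]
\end{proposition}

\begin{proof}
Put $\cJ_Lf(y):=\E[(y\wedge U)f(\xi);U>L]$, $G_0:=0$, and
$G_{m+1}:=TG_m+\cJ_LF_m$. Each $G_m$ is concave and belongs to $\cC_1$. By
\eqref{eq:w},
\begin{equation}\label{eq:Gsum}
 G_n(z_0)+\sump\E G_m(\eta)=\sump\E[w_k(U)F_m(\xi);U>L]\le\sB_n .
\end{equation}
With $G_m'$ the right derivative, \eqref{eq:absorb} and
Lemma~\ref{lem:occ}(i) give
\begin{equation}\label{eq:D}
 D_m(y):=G_m(y)-yG_m'(y)=\sum_{i<m}\E[UF_{m-1-i}(\xi);L<U\le y\Pi_i]
 \le C\omega_LF_m(y).
\end{equation}
The function $D_m$ is nondecreasing, and $(G_m(y)/y)'=-D_m(y)/y^2$. Hence
$G_m$ is nearly linear:
\begin{equation}\label{eq:lin}
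 |G_m(vy)-vG_m(y)|\le|v-1|\,D_m((v\vee1)y)\le C\omega_L(1+v)^{p+1}F_m(y),
 \qquad v\ge0 .
\end{equation}

\medskip\noindent\emph{The case $\lambda(1)\ge1$.}
For large $L$ and $n$, the family $\Phi_m:=F_m+G_m$ is admissible. Indeed,
on $(0,N]$ we have $y\Phi_m'\ge2\sigma F_m+G_m-D_m\ge\sigma\Phi_m$. Choose
$v$ with $\E[M;M\le v]\ge\lambda_1$. Then \eqref{eq:lin} gives
$G_{m+1}\ge\lambda_1G_m-C\omega_LF_m$. The last term is absorbed, since
$(F_m)$ satisfies \eqref{eq:adm} with a constant larger than $\lambda_1$.

Lemma~\ref{lem:occ}(ii) also applies to this family. The bound on
$\cJ\Phi_m$ follows from \eqref{eq:absorb}, and the bound on
$\sum'\E\Phi_m(\eta)$ from \eqref{eq:Gsum}. With immigration,
$\Phi_m(1)\le C\E\Phi_m(\eta)$. Without it, $\lambda_1>1$ and $z_0\ge1$, so
$\sum'\Phi_m(1)\le C\Phi_n(z_0)\le C\sB_n$.

Telescoping $\E G_{n-k}(Z_k)$ over $k$ and using \eqref{eq:Gsum}, we get
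\[
 X_L=-\sump\E r_m(Z_k),\qquad
 r_m:=(P-T)G_m-\E G_m(\eta)=\cL G_m+\cJ G_m .
\]
By concavity, $G_m\prec\Phi_m$. By \eqref{eq:one}, \eqref{eq:absorb} and
Lemma~\ref{lem:occ}, the states $Z_k>K$ contribute at most
$(C\gamma+C_\gamma\omega_K)\sB_n$.

For $z\le K$, put $\Sigma:=\Psi^\circ(z)$. Since $\E\Sigma=\E Mz$, we have
$r_m(z)=\E\Theta$, where
\[
 \Theta:=G_m(\Sigma+\eta)-G_m(\eta)-G_m(Mz)-(\Sigma-Mz)G_m(1).
\]
On $\{\Sigma+\eta+Mz\le v\}$, \eqref{eq:lin} gives
$|\Theta|\le C_v\omega_LF_m(1)$. Concavity always gives
$|\Theta|\le2(1+\Sigma+Mz)G_m(1)$. So the states $Z_k\le K$ contribute at
most $(c_{K,v}+C_v\omega_L)\sB_n$, where $c_{K,v}\to0$ as $v\to\infty$. Let
$n$, $L$, $v$, $K$ and $1/\gamma$ tend to infinity, in this order.

\medskip\noindent\emph{The case $\lambda(1)<1$.}
Now $\mu<0$, so immigration is present. Fix $\gamma\in(0,1/2)$, choose
$l\ge1$ with $\lambda(1)^l\le\gamma$, and let $u\ge1$. Apply Jensen's
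inequality to the last $l$ factors of $\Pi_{i,k}$. The terms $i\le k-l$ of
\eqref{eq:w}, if there are any, then sum to at most
\[
 \gamma w_{k-l}(u)+t_{k-l}(u),\qquad
 t_j(u):=u\sum_{i=0}^j\Pb(\eta_i\Pi_{i,j}\ge u).
\]
Here $w_{k-l}(u)\le z_0+w_k(u)\le Cw_k(u)$. Each term with $i>k-l$ is at
most $\lambda(1)^{k-i}\E[\eta_i;vZ_i\le u]+u\Pb(vZ_i>u)$, for any $v\ge1$.

Start the process from $z\ge1$, and let $W_j$ count the descendants of the
first ancestor in generation $j$. The law of $W_j$ does not depend on $z$,
and the variables $Z_j/z$ are tight uniformly in $z$. So we may fix $v$ with
$\E_z[W_j;Z_j\le vz]\ge(1-\gamma)\lambda(1)^j$ for all $z\ge1$ and $j<l$.
Count only the descendants of the groups $\eta_i$ with $i>k-l$. The Markov
property gives
\[
 a_k(u)\ge\E[Z_k;Z_k\le u]\ge(1-\gamma)
 \sum_{k-l<i\le k}\lambda(1)^{k-i}\E[\eta_i;vZ_i\le u].
\]
Terms with negative indices are read as zero. It follows that
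\[
 w_k(u)-a_k(u)\le C\gamma w_k(u)+t_{k-l}(u)+u\sum_{k-l<i\le k}\Pb(vZ_i>u).
\]
The first term contributes at most $C\gamma\sB_n$ to $X_L$. Since
$F_m\le C_lF_{m+j}$ for $j\le l$, the second contributes at most
$C_l\{D_n(z_0)+\sum'\E D_m(\eta)\}\le C_l\omega_L\sB_n$, by \eqref{eq:D}.
For the third, \eqref{eq:absorb} gives
$\E[UF_m(\xi);L<U<vz]\le v^p(q_{L/v}F_m)(z)$. By Lemma~\ref{lem:occ}, it
contributes at most $C_{l,v}\omega_{L/v}\sB_n$. Let $n$, $L$ and $1/\gamma$
tend to infinity in turn.
\end{proof}

\subsection{Transfer for smooth test functions}

We first examine $g_0$. Consider the branching case with light input. Then
$\E\eta<\infty$, and $(y\Pi)\wedge u\le y\min\{\Pi,\sqrt{u\Pi}\}$ for
$y\ge1$. Hence
\begin{equation}\label{eq:jk}
 j_k\le C\sum_{i\le k}\lambda(\alpha)^i\theta_i,\qquad
 \theta_i:=\lambda(\alpha)^{-i}\,
 \E\bigl[\xi^\alpha\min\{\lambda(1)^i,\sqrt U\lambda(1/2)^i\}\bigr].
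\end{equation}
By strict convexity, $\lambda(r)<\lambda(\alpha)$ for $0<r<\alpha$. So
$(\theta_i)$ is nonincreasing. It decays geometrically if $\alpha>1$. If
$\alpha=1$, its sum is at most $C\E[MU(1+\log^+U)]<\infty$. If
$\lambda(\alpha)>1$, it follows that $\lambda(\alpha)^{-k}j_k$ is summable
and $o(1/k)$. If $\lambda(\alpha)=1$, then $j_k$ is a bounded nondecreasing
sequence plus the contribution of $z_0$, which is $O(\theta_k)$. Thus the
limit $g_0$ in \eqref{eq:g} is finite, and
\begin{equation}\label{eq:g0}
 g_0=\E\eta^\alpha+\lim_{K\to\infty}
 \bigl\langle\E[w_k(U)\xi^\alpha;U\le K]\bigr\rangle .
\end{equation}
In the map case, $g_0=\E\eta^\alpha$.

For heavy input the right side of \eqref{eq:g0} is infinite. Indeed,
$\E\xi^\alpha=\infty$ is possible only for $\alpha>1$, and then we use
$\langle w_k(1)\rangle>0$ and $\E[\xi^\alpha;U<1]\le\lambda(\alpha)$.
Restricting to $\eta\le K$ and $U\le K$ and applying
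Lemma~\ref{lem:weights}, we obtain, for the tail pair,
\begin{align}
 \sump F_m(1)&=o(\sB_n)&&\text{for heavy input},\label{eq:heavy}\\
 \liminf_{n\to\infty}\frac{(\sI_n+\sJ_n)(x)}{\sR_n(x)}&\ge g_0
 &&\text{for light input and }\rho<\Lambda'(p).\label{eq:fatou}
\end{align}

\begin{proposition}[Transfer principle]\label{prop:transfer}
Suppose that the input is heavy, or that it is light and $\rho<\Lambda'(p)$.
In the second case the limit $g$ in \eqref{eq:g} exists and is finite. In
both cases, for the tail pair,
\begin{equation}\label{eq:transfer}
 \E\chi(Z_n/x)=\int\sA_n(vx)\dd\chi(v)+o(\sB_n).
\end{equation}
\end{proposition}

\begin{proof}
For either pair put
\[
 \Omega_n:=\E H_0(Z_n)-\sump\bigl\{\E H_m(\eta)+\E[w_k(U)H_m(\xi)]\bigr\}.
\]
Relation \eqref{eq:transfer} says that $\Omega_n=b\sum'H_m(1)+o(\sB_n)$.
Telescoping $\E H_{n-k}(Z_k)$ gives
\[
 \Omega_n=H_n(z_0)+\sump\E\cL H_m(Z_k)-\sump\E[(w_k-a_k)(U)H_m(\xi)].
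\]
Let $\Omega_n(K)$ be the right side with the first sum restricted to
$Z_k\le K$ and the second to $U\le K$. By \eqref{eq:one}, \eqref{eq:JB} and
Lemma~\ref{lem:occ},
$|\Omega_n-\Omega_n(K)|\le(C\gamma+C_\gamma\omega_K)\sB_n+CX_K$, where $X_K$
is absent in the map case. Proposition~\ref{prop:trunc} therefore gives
\begin{equation}\label{eq:cut}
 \lim_{K\to\infty}\limsup_{n\to\infty}|\Omega_n-\Omega_n(K)|/\sB_n=0 .
\end{equation}
On $\{U\le K\}$ we have $|H_m(\xi)|\le C(1+K^pM^p)F_m(1)$. Together with
\eqref{eq:one} and Lemma~\ref{lem:weights}, this gives
$|\Omega_n(K)|\le C\gamma\sB_n+C_{\gamma,K}\sum'F_m(1)$. For heavy input,
\eqref{eq:heavy} completes the proof.

Now let the input be light. Let $d$ be the image of $y\mapsto y^\alpha$
under $\cL$. We claim that, for fixed $z$ and uniformly for
$k\in\mathcal W_n$,
\begin{equation}\label{eq:local}
 \cL H_m(z)=H_m(1)d(z)+o\bigl(F_m(1)+\E F_m(\eta)+\cJ F_m(z)\bigr).
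\end{equation}
Put $f(y):=H_m(y)-H_m(1)y^\alpha$ and fix $v>1$. By \eqref{eq:power}, the
function $f(\cdot\wedge v)$ has supremum norm $o(F_m(1))$. The same holds
for its image under $\cL$. The remainder $\tilde f:=f-f(\cdot\wedge v)$
satisfies
\[
 \tilde f\prec C\{F_m(y)+F_m(1)y^\alpha\}(1\wedge(y/v))\in\cC_{p+1}.
\]
By Lemma~\ref{lem:one}(i), $|\cL\tilde f(z)|$ is at most
\[
 C\gamma\{\E F_m(\eta)+\cJ F_m(z)+zF_m(1)\}
 +C_\gamma F_m(1)\,\E\bigl[(1+(zM^{(z)})^p)(1\wedge(zM^{(z)}/v))\bigr].
\]
The last expectation tends to zero as $v\to\infty$. This proves
\eqref{eq:local}.

By \eqref{eq:one} and Lemma~\ref{lem:weights}, the indices
$k\notin\mathcal W_n$ contribute $o(\sB_n)$ to the two sums in
$\Omega_n(K)$. Lemma~\ref{lem:weights} also gives
$H_n(z_0)/\sum'H_m(1)\to(\lambda(\alpha)-1)z_0^\alpha$. Hence
$\Omega_n(K)=b_K\sum'H_m(1)+o(\sB_n)$, where
\[
 b_K:=(\lambda(\alpha)-1)z_0^\alpha+\bigl\langle\E[d(Z_k);Z_k\le K]\bigr\rangle
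 -\bigl\langle\E[(w_k-a_k)(U)\xi^\alpha;U\le K]\bigr\rangle .
\]
The constant $b_K$ is the same for the two pairs. For the moment pair,
$\sB_n\sim(1+g_0)\sum'\lambda(\alpha)^m$. By \eqref{eq:cut}, every limit
point of
\[
 \frac{\Omega_n}{\sum'\lambda(\alpha)^m}
 =\frac{\E Z_n^\alpha}{\sum'\lambda(\alpha)^m}-g_0+o(1)
\]
lies within a distance of $b_K$ that tends to zero as $K\to\infty$. So $g$
exists and $b_K\to g-g_0=b$. Applying \eqref{eq:cut} to the tail pair now
proves \eqref{eq:transfer}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Positivity and the size of the error}

\begin{lemma}[Positivity of the moment constant]\label{lem:pos}
For light input and $\rho<\Lambda'(p)$, we have $g>0$.
\end{lemma}

\begin{proof}
For Theorem~\ref{thm:map} we use \cite[Propositions~3.10 and~3.12]{GMPV}.
They concern recursions by i.i.d.\ random maps with $\mu\ge0$, with $M$
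nondegenerate and $\lambda$ finite near $\alpha$. If
$\E|\Psi(z)-Mz|^\alpha\le C(1+z^{\alpha'})$ for some $\alpha'<\alpha$, and
every level is reached with positive probability, they show that
$\lambda(\alpha)^{-n}\E Z_n^\alpha$ has a positive limit. By
\eqref{eq:innov}, the moment condition holds with $\alpha'=\alpha p'/p$.

For a BPREI, let $\Pb^{(\alpha)}$ be the law under which each mark is tilted
by $M^\alpha/\lambda(\alpha)$. Start from one individual and write
$Z_n/\Pi_n=W_n+W_n'$, where $W_n$ accounts for the descendants of that
individual. Under $\Pb^{(\alpha)}$ the drift is $\Lambda'(\alpha)>0$, and
$\E^{(\alpha)}[U\log^+\xi]<\infty$ by (L). Under these two conditions, the
Kesten--Stigum theorem in a random environment \cite{AK,Ta} says that $W_n$
converges almost surely to a limit of mean one. Given the marks, $W_n'$ has
mean at most $\sum_{i\ge1}\eta_i/\Pi_i$, which is almost surely finite by
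(L). So $(W_n')$ is tight. Consequently, for some $c>0$ and all $n$,
\[
 \E_1Z_n^\alpha-\E_0Z_n^\alpha
 =\lambda(\alpha)^n\,\E^{(\alpha)}\bigl[(W_n+W_n')^\alpha-(W_n')^\alpha\bigr]
 \ge c\lambda(\alpha)^n ,
\]
where subscripts denote initial states. Without immigration, $z_0\ge1$ and
$\lambda(\alpha)>1$, and the claim follows. With immigration, conditioning
on the first generation gives
$\E_0Z_{n+1}^\alpha\ge\E_0Z_n^\alpha+c\,\Pb(\eta\ge1)\lambda(\alpha)^n$.
Sum over $n$.
\end{proof}

\begin{lemma}[Comparison with the three terms]\label{lem:size}
If $\rho<\Lambda'(p)$, then, for the tail pair and each $v\in[1/2,2]$,
\[
 \sB_n\asymp(\sR_n+\sI_n+\sJ_n)(vx)\asymp\sA_n(vx)\qquad(n\to\infty),
\]
with constants that do not depend on $v$.
\end{lemma}

\begin{proof}
Let $\bar\lambda:=1\vee\lambda(1)$ in the branching case and
$\bar\lambda:=1$ in the map case. By convexity, $\lambda(p)>\bar\lambda$.
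Choose $\rho_2\in(\rho,\Lambda'(p))$ and $\lambda_2$ with
$\bar\lambda<\lambda_2<\lambda(s(\rho_2))$. We use $S_m$ and $h_m$ from
Appendix~\ref{app:walk}, so that $F_m(y)=h_m(\log(x/y))$.

For $t\le\log(2x)$, let $m'$ be the least $m\ge0$ with $t<\rho_2m$. Then
$m'\le n-2$. Lemma~\ref{lem:walk} gives
\begin{equation}\label{eq:mprime}
 h_m(t)\le C\Pb(S_m>t)\quad(m\ge m'),\qquad
 h_m(t)\le C\lambda_2^{m-m'}h_{m'}(t)\quad(m<m').
\end{equation}
For bounded $t\ge0$, the second estimate holds because $m'$ is bounded and
$h_{m'}(t)$ is bounded below. In the branching case, Jensen's inequality and
\eqref{eq:w} give $w_{k+l}\le(l+1)\bar\lambda^lw_k$ for $k\ge1$. Therefore
\[
 \sum_{m<n}c_mh_m(t)\le C\sum_{m<n}c_m\Pb(S_m>t),
\]
both for $c_m=1$ and for $c_m=w_{n-1-m}(u)$, uniformly in $u$ and $t$. Take
$t=\log(vx/y)$ with $y=1$, $y=\eta$ or $y=\xi$, when these are positive, and
integrate. Replacing $x$ by $vx$ changes $\sB_n$ by a factor of at most
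$2^p$. Thus $\sB_n\le C(\sR_n+\sI_n+\sJ_n)(vx)$. The reverse bound is
immediate.

For heavy input, the second comparison follows from \eqref{eq:heavy}. For
light input, \eqref{eq:fatou} and Lemma~\ref{lem:pos} give
$\sA_n\ge g\sR_n/2$ at $vx$ for large $n$. It remains to note that
$\sR_n+\sI_n+\sJ_n=\sA_n+(1-b)\sR_n$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:map}]
The assertions about $g$ and $g_0$ have been proved. Fix
$\varepsilon\in(0,1/2)$, and let $\chi$ increase from zero to one on
$[1,1+\varepsilon]$. Then $\Pb(Z_n>x)\ge\E\chi(Z_n/x)$. The functions
$\sR_n$, $\sI_n$ and $\sJ_n$ are nonincreasing, and
$\sR_n(vx)/\sR_n(x)\to v^{-\alpha}$ by Lemma~\ref{lem:weights}.
Proposition~\ref{prop:transfer} and Lemma~\ref{lem:size} give
\[
 \Pb(Z_n>x)\ge(1-C\varepsilon-o(1))\,\sA_n((1+\varepsilon)x),
\]
with $C$ independent of $\varepsilon$. A function $\chi$ that increases on
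$[1-\varepsilon,1]$ gives the corresponding upper bound. Letting
$\varepsilon=\varepsilon_n$ decrease slowly proves \eqref{eq:main}. The two
order statements follow from Lemma~\ref{lem:size} and \eqref{eq:heavy}.

It remains to remove the tolerance in the map case with $\mu\ge0$. Put
$u_n(t):=\sum_{m<n}\Pb(S_m>t)$. It suffices to show that
$u_n(t-\varepsilon_n)/u_n(t)\to1$ uniformly for $t\le\log(2x)$, whenever
$\varepsilon_n\downarrow0$. Fix $l$, and then a large $m_0$. By
\eqref{eq:mprime}, the terms of $u_n(t-\varepsilon_n)$ with $m<m'-l$ sum to
at most $C\lambda_2^{-l}u_n(t)$. If $m\ge(m'-l)\vee m_0$, then
$t/m\le\rho_2(1+l/m_0)<\Lambda'(p)$, so \eqref{eq:flat} applies to these
terms. At most $m_0$ terms remain, and they occur only if
$t<\rho_2(m_0+l)$. For such $t$, $u_n(t)\to\infty$ uniformly, because
$\limsup_mS_m=\infty$ almost surely. Let $n$, $m_0$ and $l$ tend to infinity
in turn.
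\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:nsc}]
By Lemma~\ref{lem:weights} and \eqref{eq:petrov},
$\sR_n(x)\sim\Pb(\Pi_n>x)/(\lambda(\alpha)-1)$. This settles the heavy case.

Under the $\alpha$-tilt, the Berry--Esseen theorem bounds the probability
that $S_m$ lies in a given unit interval by $C(m+1)^{-1/2}$. Hence
$\Pb(u\Pi_m>x)\le C\lambda(\alpha)^m(u/x)^\alpha(m+1)^{-1/2}$ for all $u>0$.
By \eqref{eq:petrov},
$\Pb(\Pi_n>x)\asymp\lambda(\alpha)^nx^{-\alpha}n^{-1/2}$. So the $k$th term
of $(\sI_n+\sJ_n)(vx)/\Pb(\Pi_n>x)$ is at most
\[
 C\lambda(\alpha)^{-k}(\E\eta^\alpha+j_k)\sqrt{n/(n-k)} ,
\]
and it converges to
$v^{-\alpha}\lambda(\alpha)^{-k-1}(\E\eta^\alpha+j_k)$. By the estimates
following \eqref{eq:jk}, dominated convergence applies for $k\le n/2$, and
the other terms sum to $o(1)$. Thus
$\sA_n(vx)\sim v^{-\alpha}(b+g_0)\sR_n(x)$. Apply \eqref{eq:main}.
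\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
It suffices to estimate $(\sR_n+\sI_n+\sJ_n)(x)$ at $x=\ee^{\rho n}$. Let
$0<r\le\alpha$ with $r<\beta$, and put $r':=r\wedge1$. Then
$w_k(u)\le C(k+1)u^{1-r'}(1\vee\lambda(r))^k$ and
$\E[U^{1-r'}\xi^r]<\infty$. Markov's inequality bounds the three terms by
$Cn^2x^{-r}(1\vee\lambda(r))^n$. Letting $r\uparrow\alpha\wedge\beta$ gives
the upper bound on the probability, which is trivial if $\beta=0$.

If $\beta\ge\alpha$, the lower bound follows from \eqref{eq:petrov} and one
term of $\sR_n$ with $m\sim\rho n/\Lambda'(\alpha)$. Let $\beta<\alpha$. We
have $\Pb(\xi>y,U<1)\le\Pb(M>y)=O(y^{-p})$, and
$\Pb(\xi>y)=O(y^{-\alpha})$ if $\alpha<1$. Therefore
\[
 \Pb(\eta>y)+\one_{\{\alpha\ge1\}}\Pb(\xi>y,U\ge1)\ge y^{-\beta+o(1)} .
\]
If $\beta\le\kappa$, immigration is present, so $w_{n-1}(1)$ is bounded
below. The terms with $m=0$ then give $x^{-\beta+o(1)}$. If $\beta>\kappa$,
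take $m=n-2$ and restrict to $\{\Pi_m>\ee^{n\Lambda'(\beta)}\}$. By
\eqref{eq:petrov}, this gives
$\exp\{-n(\beta\rho-\Lambda(\beta))+o(n)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rv}]
For a BPREI with $\beta<1$, replace $p$ by $p\wedge1$. In every case
$\alpha=s(\rho)\ge\beta$ and $\E Y^\alpha=\infty$, so the input is heavy.
Put $\tau_m:=\Pb(Y\Pi_m>x)$. By Karamata's theorem \cite{BGT},
$\E[1\wedge(Y/y)^p]\le C\Pb(Y>y)$ for $y>0$. Hence $\E F_m(Y)$,
$\E F_m(\eta)$ and $\E F_m(\xi)$ are at most $C\tau_m$.

By Lemma~\ref{lem:walk}(ii), $F_m(y)/F_m(1)\ge y^\alpha-o(1)$ for bounded
$y\ge1$, uniformly in $m\le n$. Thus $F_m(1)=o(\tau_m)$, and
$\Pb(\Pi_m>x/v)=o(\tau_m)$ for each fixed $v$. Consequently, if $t$ is a
bounded function and $t(y)/\Pb(Y>y)\to c$ as $y\to\infty$, then
\[
 \E\,t(x/\Pi_m)=(c+o(1))\tau_m\qquad\text{uniformly for }m\le n .
\]
We apply this three times. For $t(y)=\Pb(YM>y)$, Breiman's lemma \cite{Br}
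gives $c=\lambda(\beta)$, so $\tau_{m+1}/\tau_m\to\lambda(\beta)$ uniformly.
For $t(y)=\Pb(\eta>vy)$, we have $c=v^{-\beta}c_\eta$. In the branching
case, take $t(y)=\E[w_k(U);\xi>vy]$. Then $c=v^{-\beta}c_\xi\E Z_k$, because
$\Pb(\xi>y,U\le K)=O(y^{-p})$ for fixed $K$.

In the branching case we also have
$w_k\le\E Z_k\le C(k+1)(1\vee\lambda(1))^k$ and
$1\vee\lambda(1)<\lambda(\beta)$. Dominated convergence in $k$ gives
$\sA_n(vx)\sim C_\beta v^{-\beta}\tau_n$ and $\sB_n=O(\tau_n)$. Apply
Proposition~\ref{prop:transfer}, with $\chi$ approximating
$\one_{(1,\infty)}$ from above and from below.
\end{proof}

\section{Examples and discussion}\label{sec:examples}

\paragraph{Power tails and the transition window.}
Take $\Pb(Y>y)=y^{-\beta}$, $y\ge1$, in Corollary~\ref{cor:rv}. Then
$\Pb(Y\Pi_n>x)=\E[1\wedge(\Pi_n/x)^\beta]$. Suppose that
\[
 \frac{\log x_n-n\Lambda'(\beta)}{\sqrt{n\Lambda''(\beta)}}\longrightarrow
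 u\in(-\infty,\infty].
\]
The central limit theorem under the $\beta$-tilt gives
\[
 \Pb(Z_n>x_n)\sim C_\beta\,\mathcal N(u)\,\lambda(\beta)^nx_n^{-\beta},
\]
where $\mathcal N$ is the standard normal distribution function. Thus the
factor $n^{-1/2}$ contained in \eqref{eq:BRP} is absent from the level
$\rho=\Lambda'(\beta)$ onwards.

In the remaining examples, $\log M$ is normal with mean $\mu\ge0$ and
variance one, $Q$ is Poisson, and $\eta$ is independent of $Q$. Then
$\alpha=\rho-\mu$, and Theorem~\ref{thm:map} applies at every level
$\rho>\mu$ as soon as $\E\log^+\eta<\infty$ and $\Pb(\eta>0)>0$.

\paragraph{Immigration without power moments.}
If $\Pb(\log\eta>t)\sim t^{-a}$ with $a>1$, the law of large numbers and
Chernoff's bound for $S_m$ give
\[
 \Pb(Z_n>\ee^{\rho n})\sim\sum_{m<n}\Pb(\log\eta>\rho n-S_m)
 \sim n^{1-a}\int_0^1(\rho-\mu u)^{-a}\dd u .
\]
The decay is polynomial, and all parts of the time interval contribute.

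\paragraph{A process with no deviation exponent.}
Let $\Pb(\eta=\lfloor\ee^{j!}\rfloor)=c\,\ee^{-\beta j!}$ for $j\ge1$, where
$0<\beta\rho<(\rho-\mu)^2/2$. Along $n=\lfloor j!/\rho\rfloor-1$, the term
$m=0$ of $\sI_n(\ee^{\rho n})$ equals $\ee^{-\beta\rho n+o(n)}$. Along
$n=\lfloor j!\sqrt j\rfloor$, the first $j$ atoms have size $\ee^{o(n)}$,
and the others have superexponentially small total mass. So the rate along
this second sequence is $(\rho-\mu)^2/2$. Hence
$n^{-1}\log\Pb(Z_n>\ee^{\rho n})$ does not converge, although
$\Pb(Z_n>\ee^{\rho n})\sim\sI_n(\ee^{\rho n})$.

\paragraph{Discussion.}
Under (E), (L) and (N), the single moment $\E(\xi+\eta)^\alpha$ separates
two behaviours. When it is finite and $\lambda(\alpha)>1$, reproduction and
immigration affect $\Pb(Z_n>\ee^{\rho n})$ only through a constant. When it
is infinite, the probability is given by the two jump terms, whether or not
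the tails are regular.

Some cases are not covered. We have not treated lattice environments,
environments without exponential moments, subcritical processes without
immigration, or laws that violate (L). For $\rho\ge\Lambda'(p)$ and heavy
input, Proposition~\ref{prop:transfer} remains valid, but we have shown its
error term to be negligible only for regularly varying tails.

\appendix
\section{Estimates for the environmental walk}\label{app:walk}

Assume (E). Put $S_m:=\log\Pi_m$ and
\begin{equation}\label{eq:h}
 h_m(t):=\E\bigl[1\wedge\ee^{p(S_m-t)}\bigr]
 =\int_0^\infty p\,\ee^{-pu}\,\Pb(S_m>t-u)\dd u .
\end{equation}
Fix $\bar p>p$ in the interior of the set where $\lambda$ is finite.
Petrov's theorem \cite{Pe} states that, as $m\to\infty$, uniformly for $s$
in compact subsets of $(0,\bar p)$,
\begin{equation}\label{eq:petrov}
 \Pb\bigl(S_m>m\Lambda'(s)\bigr)\sim
 \frac{\exp\{-m(s\Lambda'(s)-\Lambda(s))\}}{s\sqrt{2\pi m\Lambda''(s)}} .
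\end{equation}
In particular, for $t=m\Lambda'(s)$ and bounded $u$, we have
$\Pb(S_m>t-u)/\Pb(S_m>t)=\ee^{su}+o(1)$ with the same uniformity.

\begin{lemma}[Uniform ratio estimates]\label{lem:walk}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\mu^+<\rho_2<\Lambda'(p)$. There are $r<p$ and $C$ such that
\[
 \Pb(S_m>t-u)\le C\ee^{ru}\,\Pb(S_m>t),\qquad m\ge0,\ u\ge0,\ t<\rho_2m .
\]
Hence $h_m(t)\le C\Pb(S_m>t)$ in this range. Moreover,
\begin{equation}\label{eq:flat}
 \lim_{\varepsilon\downarrow0}\limsup_{m\to\infty}\sup_{t\le\rho_2m}
 \frac{\Pb(S_m>t-\varepsilon)}{\Pb(S_m>t)}=1 .
\end{equation}
\item Let $\rho_0>\mu^+$. As $t\to\infty$, uniformly for $0\le m\le t/\rho_0$,
\[
 -\frac{h_m'(t)}{h_m(t)}=p\Bigl(1-\frac{\Pb(S_m>t)}{h_m(t)}\Bigr)=s(t/m)+o(1),
 \qquad
 \frac{h_{m+1}(t)}{h_m(t)}=\lambda(s(t/m))+o(1),
\]
where $h_m'$ is the right derivative and $t/0:=\infty$.
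\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near and below the mean we use a switching argument of Chung--Erd\H{o}s
type \cite{CE}. Choose $a\in\mathbb R$ and $u_0>0$ such that
$p_0:=\Pb(\log M\le a)$ and $p_1:=\Pb(\log M\ge a+u_0)$ are positive. Let
$N_0$ and $N_1$ count the increments of the two kinds up to time $m$. Then
\[
 \frac{\Pb(S_1\le a,\,S_m>t-u_0)}{p_0}\le\Pb(S_{m-1}>t-u_0-a)
 \le\frac{\Pb(S_1\ge a+u_0,\,S_m>t)}{p_1} .
\]
By exchangeability,
$\E[N_0/(mp_0);S_m>t-u_0]\le\E[N_1/(mp_1);S_m>t]$. Given $\gamma>0$,
Hoeffding's inequality therefore provides $c>0$ such that, for all $t$,
\[
 \Pb(S_m>t-u_0)\le(1+\gamma)\Pb(S_m>t)+C\ee^{-cm}.
\]
The rate in \eqref{eq:petrov} tends to zero as $s\downarrow0$. So there is
$\rho_1\in(\mu,\rho_2)$ with $\ee^{-cm}=o(\Pb(S_m>\rho_1m))$. For large $m$
and $t\le\rho_1m$, we obtain
$\Pb(S_m>t-u_0)\le(1+2\gamma)\Pb(S_m>t)$. On $[\rho_1m,\rho_2m]$ we use
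\eqref{eq:petrov}. Since $\gamma$ is arbitrary, \eqref{eq:flat} follows.

Fix $r\in(s(\rho_2),p)$ and take $\gamma$ small. The same two estimates give
$\Pb(S_m>t-u_0)\le\ee^{ru_0}\Pb(S_m>t)$ for large $m$ and all
$t\le\rho_2m$. Iteration proves the first assertion for these $m$. For each
of the remaining $m$, we have $\Pb(S_m>t)\ge\Pb(S_m\ge\rho_2m)>0$. The bound
on $h_m$ follows from \eqref{eq:h}.

(ii) The first equality follows by differentiation. For the second, it is
enough to consider sequences with $t\to\infty$ and
$t/m\to\rho'\in[\rho_0,\infty]$. If $\rho'<\Lambda'(p)$, then
\eqref{eq:h}, \eqref{eq:petrov} and the domination in (i) give
$h_m(t)/\Pb(S_m>t)\to p/(p-s(\rho'))$. If $\rho'=\Lambda'(p)$, this ratio
tends to infinity by Fatou's lemma. If $\rho'>\Lambda'(p)$, tilting by $p$
and Chebyshev's inequality give
\[
 \frac{\Pb(S_m>t)}{h_m(t)}\le
 \frac{\Pb^{(p)}(S_m>t)}{\Pb^{(p)}(S_m\le t)}\longrightarrow0 .
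\]
This proves the second equality. Apply it with a slightly smaller $\rho_0$
and integrate, to get $h_m(t-u)/h_m(t)\to\ee^{s(\rho')u}$ for each fixed
$u$. These ratios are at most $1\vee\ee^{pu}$. Since
$h_{m+1}(t)=\E h_m(t-\log M)$, dominated convergence gives the last
assertion.
\end{proof}

\end{document}
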